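\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,bm}
\usepackage[margin=2.4cm]{geometry}
\numberwithin{equation}{section}
\newcommand{\be}{\begin{equation}}
\newcommand{\en}{\end{equation}}
\newcommand{\disc}{\mathrm{disc}\,}
\newcommand{\Kbar}{\bar K}
\newcommand{\tp}{{}^t}
\newcommand{\cN}{\bm{\mathcal N}}

\title{Closed, crossing-symmetric Khuri-Treiman equations\\
for $\eta\to3\pi$ with all octet channels}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The existing coupled-channel Khuri-Treiman equations for $\eta\to3\pi$ include
$a_0-f_0$ mixing, but they are not closed: the isospin violating $K\Kbar$
amplitudes have no left-hand cuts, violate crossing, and are matched to the
chiral expansion at tree level only. We remove these approximations. At first
order in $m_d-m_u$ we derive a closed linear system for 25 functions of one
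variable, which contains $S$- and $P$-wave rescattering of every pair of octet
mesons. The $K^+-K^0$ mass difference enters through known source terms, and
crossing holds for all the amplitudes. Complex anomalous thresholds appear in
$\pi K\to\eta K$ and $\pi\eta\to\eta\eta$, and their contributions are given
explicitly. The system, with 30 next-to-leading order matching conditions, is of
Fredholm type at the physical masses. Its chiral expansion contains all the one-
and two-loop discontinuities of the $\eta\to3\pi$ amplitude.
\end{abstract}

\section{Introduction}
The Dalitz plots of both $\eta\to3\pi$ modes are now measured with high
statistics~\cite{exp}. Their main use is the determination of
\be
Q^2=\frac{m_s^2-m_{ud}^2}{m_d^2-m_u^2}\ ,\qquad m_{ud}=(m_u+m_d)/2\ .
\en
Since the chiral series~\cite{GLeta,BG} converges slowly in the decay region, it
is combined with the dispersive equations of Khuri and Treiman
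(KT)~\cite{KT,KWW,AL}. The analysis of ref.~\cite{CLLP} finds $Q=22.1(7)$ from
elastic $\pi\pi$ unitarity, with heavier intermediate states absorbed in
subtraction constants. Albaladejo and Moussallam~\cite{AM1,AM2} (see also the
review~\cite{Oller}) included the $\eta\pi$ and $K\Kbar$ $S$-waves, and with
them $a_0-f_0$ mixing~\cite{Achasov}. They found effects of order 10\% on some
of the predicted Dalitz plot parameters.

To our knowledge theirs is still the most complete treatment of inelasticity,
but it does not determine the left-hand cuts of the $K\Kbar$ amplitudes. The
obstacle, identified in ref.~\cite{AM1}, is that $s+t+u$ depends on the charges
of the kaons, so that a full amplitude does not split directly into isospin
conserving and violating parts. These cuts were therefore dropped, and the kaon
amplitudes were matched at order $p^2$.

Here we derive the closed system. The splitting is performed on the functions of
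one variable, on which no kinematical constraint acts (sec.~\ref{sec:cross}). We
then obtain the integral equations at the physical masses, including two
anomalous cuts, together with their next-to-leading order (NLO) matching
(sec.~\ref{sec:KT}). Finally, we show that they contain all the discontinuities
of the two-loop $\eta\to3\pi$ amplitude, which neither the elastic equations nor
those of refs.~\cite{AM1,AM2} do (sec.~\ref{sec:chiral}).

We work in QCD at first order in $m_d-m_u$, under the usual KT hypotheses. Only
two-meson intermediate states with $J=0,1$ are kept. Unitarity is continued
analytically below the thresholds of the external pairs and in the
masses~\cite{Mandelstam,BK}. The isospin conserving amplitudes are an input.

\section{Crossing symmetry with unequal kaon masses}\label{sec:cross}
\subsection{Separating the isospin violating part}
We start from the reconstruction theorem~\cite{SSF}, in the form given for
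arbitrary masses in ref.~\cite{ZN}. If the absorptive parts with $J\ge2$ are
neglected, which is exact through chiral order $p^6$, then
\be\label{rep}
\begin{split}
{\cal T}_{ab\to cd}(s,t,u)&=W_{ab,cd}(s,t-u)+W_{a\bar c,\bar bd}(t,s-u)
+W_{a\bar d,c\bar b}(u,t-s)\ ,\\
W_{ab,cd}(w,\nu)&=F^0_{ab,cd}(w)
+\Big(\nu+\frac{\Delta_{ab}\Delta_{cd}}{w}\Big)F^1_{ab,cd}(w)\ .
\end{split}
\en
Here $t=(p_a-p_c)^2$, $\Delta_{ab}=m_a^2-m_b^2$, and $s+t+u=\Sigma$ is the sum
of the four squared masses. The $F^J$ have no left-hand cut and contain the
subtraction polynomials, chosen so that $W$ has no pole at $w=0$. Our phases are
such that crossing brings no signs. Representations of this kind have been used
for the pion mass difference in $\pi\pi$ scattering~\cite{pipiIB}.

Let $\lambda_{ab}(w)=(w-(m_a+m_b)^2)(w-(m_a-m_b)^2)$. At squared energy $w$, the
momentum transfer $v$ from $a$ to $c$ is related to $z=\cos\theta$ by
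\be\label{kin}
v=v_0+\tfrac12\kappa z\ ,\qquad
v_0=\tfrac12\Big(\Sigma-w-\frac{\Delta_{ab}\Delta_{cd}}{w}\Big)\ ,\qquad
\kappa^2=\frac{\lambda_{ab}\lambda_{cd}}{w^2}\ .
\en
With $\langle g\rangle=\frac12\int_{-1}^1g\,dz$, we define the projections
$\Pi^0g=\langle g\rangle$ and $\Pi^1g=3\langle zg\rangle/\kappa$. The factor
multiplying $F^1$ in the direct term of~\eqref{rep} is $\kappa z$. The partial
waves $f^J=\Pi^J{\cal T}$ are therefore
\be
f=F+{\cal H}[F]\ ,
\en
where ${\cal H}$ is the projection of the two crossed terms. All the kinematical
constraints now reside in this linear operator, whose mass dependence is known.

Put $m_{K^+}^2=m_K^2+\delta$ and $m_{K^0}^2=m_K^2-\delta$. The $\pi$ and $\eta$
masses have no first-order shift. We expand $F=\bar F+X$ at fixed $w$, where
$\bar F$ is the isospin limit. To first order,
\be\label{split}
f=T+X+\hat X\ ,\qquad \hat X={\cal H}_0[X]+Z\ ,\qquad
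Z=\delta\,\frac{\partial{\cal H}}{\partial\delta}\Big|_0[\bar F]\ ,
\en
where $T=\bar F+{\cal H}_0[\bar F]$ and the subscript 0 means $\delta=0$. The
unknown $X$ is a $\Delta I=1$ tensor, and it is needed with isospin symmetric
kinematics only. The mismatch in $s+t+u$ has become a source term $Z$, fixed by
the input. Crossing holds by construction, through eq.~\eqref{rep}.

\subsection{The 25 one-variable functions}
We write a partial wave between particle pairs $\alpha,\beta$ as
$\sum_{ij}e_i^\alpha f_{ij}e_j^\beta$, with the vectors $e_i$ of
table~\ref{tab:ch}. Angles are measured between the particles written first. The
norms are $n_i=\sum_\alpha S_\alpha(e_i^\alpha)^2$, where $S_\alpha=1/2$ for
identical particles and $1$ otherwise.

\begin{table}[ht]
\centering
\begin{tabular}{l|l|l|c}\hline\hline
sector & channel & $e_i$ & $n_i$\\ \hline
$J=0$, $G=+$ & $(\pi\pi)_0$ & $\pi^+\pi^-+\pi^0\pi^0$ & $3/2$\\
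 & $(K\Kbar)_0$ & $K^+K^-+K^0\Kbar^0$ & 2\\
 & $\eta\eta$ & $\eta\eta$ & $1/2$\\
 & $(\pi\pi)_2$ & $(4\pi^0\pi^0-2\pi^+\pi^-)/3$ & $4/3$\\
$J=0$, $G=-$ & $\eta\pi$ & $\eta\pi^0$ & 1\\
 & $(K\Kbar)_1$ & $K^+K^--K^0\Kbar^0$ & 2\\ \hline
$J=1$, $G=+$ & $(\pi\pi)_1$ & $\pi^+\pi^-\quad[\pi^0\pi^+]$ & 1\\
 & $(K\Kbar)_1$ & $K^+K^--K^0\Kbar^0\quad[\sqrt2K^+\Kbar^0]$ & 2\\
$J=1$, $G=-$ & $\eta\pi$ & $[\eta\pi^+]$ & 1\\
 & $(K\Kbar)_0$ & $K^+K^-+K^0\Kbar^0$ & 2\\ \hline
strangeness 1 & $1\equiv(\pi K)_{1/2}$ & $\pi^0K^++\sqrt2\pi^+K^0$ & 3\\
 & $\eta\equiv\eta K$ & $\eta K^+$ & 1\\
 & $3\equiv(\pi K)_{3/2}$ & $2\pi^0K^+-\sqrt2\pi^+K^0$ & 6\\ \hline
strangeness 2 & $(KK)_1$ & $K^+K^+$ & $1/2$\\ \hline\hline
\end{tabular}
\caption{Two-meson channels. Square brackets give the member of charge one.}
\label{tab:ch}
\end{table}

The operator $\bar uu-\bar dd$ reverses $G$-parity, and it has one reduced
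matrix element for each allowed pair of multiplets. Time reversal makes $f$
symmetric. The $KK$ $P$-wave has $I=0$ and is not affected. This leaves five
blocks,
\be\label{blocks}
\bm X_S=\begin{pmatrix}M_0&G_0\\N_0&H_0\\E&L\\M_2&G_2\end{pmatrix},\qquad
\bm X_P=\begin{pmatrix}M_1&G_1\\N_1&H_1\end{pmatrix},\qquad
\bm x^0,\qquad\bm x^1,\qquad R\ .
\en
In $\bm X_S$ and $\bm X_P$ the rows have $G=+$ and the columns $G=-$, in the
order of the table. The $\bm x^J$ are symmetric $3\times3$ matrices with indices
$1,\eta,3$, and $R$ is the $KK$ $S$-wave. There are $8+4+6+6+1=25$ functions.
Our $M_I$ are those of refs.~\cite{AM1,AM2} multiplied by their overall factor
$-\epsilon_L$.

Inserting $X$ in~\eqref{rep} with $\delta=0$ defines nine invariant amplitudes.
We call $A_1$, $A_2$, $A_9$ those of $\eta\pi^0\to\pi^+\pi^-$,
$\eta\pi^0\to\eta\eta$ and $K^+K^+\to K^+K^+$, at squared energy $s$. The others
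are defined by
\be\label{tensors}
\begin{array}{ll}
\pi^aK\to\pi^bK:& A_3\,\delta^{ab}\tau_3
+A_4\big(\delta^{a3}\tau_b+\delta^{b3}\tau_a-\frac23\delta^{ab}\tau_3\big)
+A_5\,(\theta_3)_{ba}\\[3pt]
\eta K\to\pi^bK:& A_6\,\delta^{b3}+A_7\,\frac12[\tau_b,\tau_3]\\[3pt]
\eta K\to\eta K:& A_8\,\tau_3\ ,
\end{array}
\en
where $\vec\theta$ is the pion isospin and $\vec\tau$ acts on the kaons.
In~\eqref{tensors} we call the squared energy $t$ and the non-strange transfer
$s$. Crossing the two non-strange mesons, combined with time reversal, exchanges
$t$ and $u$ and conjugates the matrices in kaon space at fixed $a,b$. Thus $A_5$
and $A_7$ are odd in $t-u$ ($j=1$). The other seven amplitudes are even ($j=0$),
and all nine take the form
\be\label{Ak}
\begin{split}
A_k&=(t-u)^j\,U_k(s)+{\cal V}_k(t,s-u)+(-1)^j\,{\cal V}_k(u,s-t)\ ,\\
{\cal V}_k(w,\nu)&=V_k^0(w)+(\nu+\Delta/w)\,V_k^1(w)\ .
\end{split}
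\en
The $s$-channel joins a pair of masses $m_1,m_2$ to a pair of equal masses $m$,
and $\Delta=(m_1^2-m^2)(m_2^2-m^2)$. Table~\ref{tab:cr} gives $U_k$ and $V_k^J$.

\begin{table}[ht]
\centering
\begin{tabular}{c|c|c|c|c}\hline\hline
$k$ & $m_1,m_2,m$ & $j$ & $U_k$ & $V_k^J$\\ \hline
1 & $\eta,\pi,\pi$ & 0 & $M_0-\frac23M_2$ & $V^0=M_2,\ V^1=M_1$\\
2 & $\eta,\pi,\eta$ & 0 & $E$ & $V^0=E,\ V^1=0$\\
3 & $\pi,\pi,K$ & 0 & $G_0$ & $(-x^J_{11}+8x^J_{13}+20x^J_{33})/3$\\
4 & $\pi,\pi,K$ & 0 & $G_2$ & $x^J_{11}+x^J_{13}-2x^J_{33}$\\
5 & $\pi,\pi,K$ & 1 & $-G_1$ & $x^J_{11}-2x^J_{13}+10x^J_{33}$\\
6 & $\eta,\pi,K$ & 0 & $N_0$ & $x^J_{1\eta}+2x^J_{3\eta}$\\
7 & $\eta,\pi,K$ & 1 & $N_1$ & $x^J_{1\eta}-x^J_{3\eta}$\\
8 & $\eta,\eta,K$ & 0 & $L$ & $x^J_{\eta\eta}$\\
9 & $K,K,K$ & 0 & $R$ & $V^0=2H_0,\ V^1=-2H_1$\\ \hline\hline
\end{tabular}
\caption{One-variable content of the nine isospin violating amplitudes.}
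\label{tab:cr}
\end{table}

The first line is the usual decomposition~\cite{AL}. For lines 3--5 we evaluate
$\pi^0K^+\to\pi^0K^+$, $\pi^0K^+\to\pi^+K^0$ and $\pi^+K^0\to\pi^+K^0$ from
eq.~\eqref{tensors} and from table~\ref{tab:ch}:
\be
\begin{split}
V_3+\tfrac43V_4&=x_{11}+4x_{13}+4x_{33}\ ,\\
\sqrt2\,V_4&=\sqrt2\,(x_{11}+x_{13}-2x_{33})\ ,\\
-V_3+\tfrac23V_4+V_5&=2x_{11}-4x_{13}+2x_{33}\ .
\end{split}
\en
Lines 6--9 follow in the same way from $\eta K^+\to\pi^0K^+,\ \pi^+K^0,\
\eta K^+$ and $K^+K^-\to K^+K^-$. The $U_k$ are read from the corresponding
$s$-channel reactions. The signs of $G_1$ and $H_1$ arise because the relevant
transfer is from $K^+$ to $\pi^-$ or $K^-$. The table is invertible, since lines
3--5 and 6--7 have determinants $-54$ and $-3$.

\subsection{Left-cut functions}
Table~\ref{tab:cr} is a change of flavour basis at fixed $J$, so it also holds
for the hatted functions. Projecting eq.~\eqref{Ak} in the $s$ and $t$ channels
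gives all of them:
\be\label{hats}
\begin{split}
\hat U_k(s)&=2\,\Pi_s^j\big[{\cal V}_k(t,s-u)\big]+Z_k^{U}(s)\ ,\\
\hat V_k^J(t)&=\Pi_t^J\big[(t-u)^jU_k(s)+(-1)^j{\cal V}_k(u,s-t)\big]
+Z_k^{J}(t)\ .
\end{split}
\en
Here $\kappa z=t-u$ in the first line and $\kappa z=s-u+\Delta/t$ in the second.
For $k=1$ these are the angular averages of ref.~\cite{AL}.

To find the sources, write the isospin limits of the three
amplitudes~\eqref{tensors} as $B^++B^-\,\vec\theta\cdot\vec\tau$,
$B^{\pi\eta}\tau_b$ and $B^\eta$, and that of $K^+K^+\to K^+K^+$ as $B^K$. Let
$\mu,\mu'$ be the squared masses of the incoming and outgoing kaon, and
$\partial_\pm=\delta\,(\partial_\mu\pm\partial_{\mu'})$. Shifting $\mu$ or
$\mu'$ multiplies a flavour matrix $O$ by $\tau_3$ on the right or on the left.
The total effect is $\frac12\{O,\tau_3\}\partial_++\frac12[O,\tau_3]\partial_-$.
For $m_1=m_2$ the kinematics is symmetric in $\mu,\mu'$, and $\partial_-$ gives
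zero. Hence, in either channel,
\be\label{Z}
\begin{array}{lll}
Z_3=(\partial_+{\cal H})[B^+]\ ,& Z_5=(\partial_+{\cal H})[B^-]\ ,&
Z_8=(\partial_+{\cal H})[B^\eta]\ ,\\[3pt]
Z_6=(\partial_+{\cal H})[B^{\pi\eta}]\ ,& Z_7=(\partial_-{\cal H})[B^{\pi\eta}]\ ,&
Z_9=(\delta\,\partial_{m_K^2}{\cal H})[B^K]\ ,
\end{array}
\en
and $Z_1=Z_2=Z_4=0$. The derivatives act on the masses in eqs.~\eqref{rep}
and~\eqref{kin}, with the functions $\bar F$ held fixed. For a function $g(v)$,
integration by parts in $z$ gives
\be\label{parts}
\begin{split}
\Pi^Jg&=(3/4)^J\big\langle(1-z^2)^Jg^{(J)}\big\rangle\ ,\\
\partial\,\Pi^Jg&=\Pi^J\big[\partial g+g'\,\partial v_0\big]
+\frac{(3/4)^J\,\partial\kappa^2}{16(J+1)}
\big\langle(1-z^2)^{J+1}g^{(J+2)}\big\rangle\ .
\end{split}
\en
The sources are thus ordinary angular averages, regular at $\kappa=0$.

\section{KT equations with all two-meson channels}\label{sec:KT}
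\subsection{Unitarity and Muskhelishvili-Omn\`es representation}
Subscripts $\pm$ denote values at $w\pm i0$, and $\disc f=(f_+-f_-)/2i$. In our
normalisation unitarity reads $\disc f=f_-\rho f_+$, where an open pair $ab$ has
the weight $S_{ab}\,r^J_{ab}$,
\be
r^J_{ab}=\frac{\sigma_{ab}}{16\pi}\Big(\frac{w\,\sigma_{ab}^2}{3}\Big)^J,\qquad
\sigma_{ab}=\frac{\sqrt{\lambda_{ab}}}{w}\ ,\qquad
\dot r^J_{ab}=\delta\,\frac{\partial r^J_{ab}}{\partial m_K^2}\ .
\en
These weights vanish below threshold. Each block of eq.~\eqref{blocks} satisfies
the first-order relation
\be\label{unit}
\disc\bm X=\bm T_-\bm\rho\,(\bm X_++\hat{\bm X})
+(\bm X_-+\hat{\bm X})\,\bm\rho'\,\bm T'_++\bm T_-\dot{\bm\rho}\,\bm T'_+\ .
\en
Unprimed matrices refer to the rows and primed ones to the columns, with
$\bm\rho=\mathrm{diag}(n_ir^J_i)$. The matrix $\dot{\bm\rho}$ is the shift of
the weights ($+\dot r$ for charged kaons, $-\dot r$ for neutral ones) taken
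between the vectors $e_i$. For $\bm X_S$ and $\bm X_P$ its only entry is
$\dot\rho_{22}=2\dot r^J_{KK}$. For $R$ it is $\dot r^0_{KK}/2$, and for
$\bm x^J$
\be
\dot{\bm\rho}=\begin{pmatrix}-\dot r^J_{\pi K}&0&4\dot r^J_{\pi K}\\
0&\dot r^J_{\eta K}&0\\4\dot r^J_{\pi K}&0&2\dot r^J_{\pi K}\end{pmatrix}.
\en
In the $S$-waves $\dot r$ has an integrable inverse square-root singularity,
because the expansion in $\delta$ is not uniform at threshold. To resolve the
narrow $a_0-f_0$ mixing peak, one may replace $r_{KK}$ and $\dot r_{KK}$ by the
half-sum and half-difference of their charged and neutral values, as in
refs.~\cite{AM1,AM2}. The derivation below is unchanged.

We solve eq.~\eqref{unit} by the two-sided method of those references. Let
$\bm\Omega$ be the Muskhelishvili-Omn\`es matrix, with
$\bm\Omega_+=(1+2i\bm T_+\bm\rho)\bm\Omega_-$ and $\bm\Omega(0)=1$. Put
$\bm D=\bm\Omega^{-1}$ and $\cN=\bm D\bm T$. Unitarity of $\bm T$ implies that
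$\cN$ has no right-hand cut and that $\disc\bm D=-\cN\bm\rho$. In particular,
the cut of column $i$ of $\bm D$ starts at the threshold of channel $i$.

In eq.~\eqref{unit} the unknown occurs in the combination
$(1-2i\bm T_-\bm\rho)\bm X_+-\bm X_-(1+2i\bm\rho'\bm T'_+)$. Multiplying by
$\bm D_-$ on the left and by $\tp\bm D'_+$ on the right gives
\be\label{yAB}
\begin{split}
&\disc[\bm D\bm X\,\tp\bm D']=\bm y_A+\bm y_B\ ,\\
&\bm y_A=\cN\bm\rho\,\hat{\bm X}\,\tp\bm D'_+
+\bm D_-\hat{\bm X}\bm\rho'\,\tp\cN'\ ,\qquad
\bm y_B=\cN\dot{\bm\rho}\,\tp\cN'\ .
\end{split}
\en
For $\bm x^J$ the relation $\disc\bm D=-\cN\bm\rho$ shows that $\bm y_A$ is
symmetric, as it must be. Before writing a Cauchy integral, we have to find
where the angular integrations meet the cuts.

\subsection{Angular integrations at the physical masses}\label{sec:paths}
Let $w_1\le w_2$ be the thresholds of channels $i$ and $j$. By eq.~\eqref{yAB},
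$\hat X_{ij}$ is needed only for $w\ge w_1$. For instance, the overlap of the
left- and right-hand cuts of $K\Kbar\to K\Kbar$ below $4m_K^2$ plays no role.

For $w\ge w_2$ the kinematics is physical, so that
$v\le\min[(m_a-m_c)^2,(m_b-m_d)^2]$. For the reactions of table~\ref{tab:cr}
this gives $v\le(m_K-m_\pi)^2$ when one unit of strangeness is exchanged, and
$v\le0$ otherwise. No cut is met.

For $w_1\le w<w_2$, the reaction $\pi\pi\to\eta\pi$ is treated as in the elastic
case, with the paths defined by $m_\eta^2+i0$~\cite{BK,KWW}. We take the
dispersive contour $\Gamma$ to follow the real axis from $4m_\pi^2$, except for
a small semicircle below the pseudo-threshold $v_p=(m_\eta-m_\pi)^2$. This is a
local version of the deformation of refs.~\cite{AP,GR}.

In all the other reactions $\kappa$ is imaginary in this range. Moreover $v_0$
decreases, because $w^2>|\Delta_{ab}\Delta_{cd}|$. Hence
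$\mathrm{Re}\,v\le v_0(w_1)$. For strange exchange, $v_0(w_1)$ equals
\be
\begin{array}{ll@{\qquad}ll}
\pi\pi\to K\Kbar:&m_K^2-m_\pi^2\ ,&K\Kbar\to\eta\eta:&m_\eta^2-m_K^2\ ,\\[3pt]
\eta\pi\to K\Kbar:&m_K^2-m_\eta m_\pi\ ,&\pi K\to\eta K:&
(m_K-m_\pi)^2+\dfrac{m_\pi\Delta_{\eta\pi}}{m_K+m_\pi}\ .
\end{array}
\en
All four values are smaller than $m_K^2$, and again no cut is met. There remains
non-strange exchange in $\pi\phi\to\eta\phi$, with $\phi=K$ or $\eta$. In both
cases
\be
v_0(w_1)=v_*=\frac{m_\phi\,\Delta_{\eta\pi}}{m_\phi+m_\pi}
\simeq0.22\ \mathrm{GeV}^2\ ,\qquad
4m_\pi^2<v_p<v_*<(m_\eta+m_\pi)^2\ .
\en
This is harmless for the sources $Z$, since the cut of the isospin conserving
function starts at $(m_\eta+m_\pi)^2$. The cuts of $E$, $N_0$ and $N_1$,
however, start at $4m_\pi^2$.

\subsection{Anomalous thresholds}
We treat this overlap by Mandelstam's method~\cite{Mandelstam}; see
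refs.~\cite{anom} for its use in Omn\`es and coupled-channel problems. Related
complex thresholds, caused by the pion mass difference, were found in
ref.~\cite{KKNZ}.

Write $U_k(v)$, for $k=2,6,7$, as a dispersive integral over poles $1/(v'-v)$,
and set $\kappa=iq$. For $v'>v_*$ there is no overlap, and
\be\label{arctan}
\Pi^0\frac1{v'-v}=\frac2q\arctan\frac{q}{2(v'-v_0)}\ .
\en
The branch points in $w$ solve $(v'-v_0)^2=\kappa^2/4$, which gives
\be
w_\pm(v')=\tfrac12\Big[\Sigma-v'
\pm\sqrt{(1-4m_\phi^2/v')\,\lambda_{\eta\pi}(v')}\Big]\ .
\en
We lower $v'$ with the Feynman prescription $v'-i0$. This passes $v_*$ and $v_p$
on the same side as the prescription $m_\eta^2+i0$ does.

Near $v_*$ one has $w_1-w_+\simeq c\,(v'-v_*)^2$ with $c>0$, since $\kappa^2$
has a simple zero at $w_1$. The point $w_+$ therefore circles $w_1$ clockwise.
It crosses the dispersive contour from above and drags it along. Now $w_+(v')$
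can be stationary only at a zero of $\kappa$, so it moves monotonically to the
left until $w_+(v_p)=m_\phi^2+m_\eta m_\pi$. For $v'<v_p$ it lies in the lower
half-plane, with real part $(\Sigma-v')/2$. It ends at
\be\label{wA}
w_+(4m_\pi^2)=m_\phi^2+\frac{m_\eta^2-3m_\pi^2}{2}
-\frac{i}{2m_\pi}\sqrt{\Delta_{\phi\pi}\Delta_{\eta\pi}(m_\eta^2-9m_\pi^2)}\ .
\en
This is $(0.37-0.33i)$ GeV$^2$ for $\phi=K$ and $(0.42-0.37i)$ GeV$^2$ for
$\phi=\eta$. We call ${\cal C}_\phi$ the curve $w_+(\tau)$, with $\tau$ running
along $\Gamma$ from $4m_\pi^2$ to $v_*$. It lies in $\mathrm{Re}\,w>m_\phi^2$,
so it does not meet the angular paths of sec.~\ref{sec:paths}.

The other factors of $\bm y_A$ allow this deformation. They are the $\eta\phi$
column of $\bm D$, whose cut starts at $w_2$, and the $\pi\phi$ columns of
$\cN$. The left-hand branch points of the latter are the end points of the
angular paths of the crossed reactions. They lie in $\mathrm{Re}\,w<m_\phi^2$,
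by sec.~\ref{sec:paths} and, for $\pi\eta\to\pi\eta$, by the analogous bound
$\mathrm{Re}\,w\le\Delta_{\eta\pi}$.

On the two sides of the dragged contour the arctangent differs by $\pi$. This
has two consequences. On the real axis, eq.~\eqref{arctan} gains $2\pi/q$ where
$v'<v_0(w)$, so the angular path in~\eqref{hats} must pass to the left of
$4m_\pi^2$. In addition, $2\pi/q$ must be integrated from $w_+(v')$ to $w_1$.
The factors $t-u=2w+v-\Sigma$ and $3z/\kappa=6(v_0-v)/q^2$ are evaluated at the
pole, since the polynomial remainders have no such branch point.

At the point $w=w_+(\tau)$, all poles with $v'<\tau$ contribute. Summing them
with the weight $\disc U_k/\pi$, we find that $\hat V_k^J$ is replaced on
${\cal C}_\phi$ by
\be\label{anomal}
{\cal A}_k^J(w)=\frac2q\int_{4m_\pi^2}^{\tau}dv\,
\Big[\frac{6(v_0-v)}{q^2}\Big]^J(2w+v-\Sigma)^j\,\disc U_k(v)\ ,\qquad k=6,7\ .
\en
For $k=2$ only $J=0$ occurs, and the result is doubled because both crossed
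channels contribute. Table~\ref{tab:cr} converts these functions into matrices
$\bm{\mathcal A}$, all other entries being zero. The density on ${\cal C}_\phi$
is
\be\label{yC}
\bm y_C=\cN\bm\rho\,\bm{\mathcal A}\,\tp\bm D'
+\bm D\,\bm{\mathcal A}\,\bm\rho'\,\tp\cN'\ .
\en
Here only the $\pi\phi$ entries of $\bm\rho,\bm\rho'$ are kept, and they are
continued using $\sigma_{\pi\phi}/q=(-\lambda_{\eta\phi})^{-1/2}$. The
resulting discontinuity of $\bm X$ is
$\bm T\bm\rho\bm{\mathcal A}+\bm{\mathcal A}\bm\rho'\bm T'$. It is confined to
the $\eta\phi$ rows and columns, so the $M_I$ have no anomalous cut.

\subsection{Integral equations and NLO matching}
For each of the five blocks we arrive at
\be\label{main}
\bm X(w)=\bm\Omega(w)\bigg[\bm P(w)+\frac{w^{2-J}}{\pi}\bigg(
\int_\Gamma\frac{dw'\,(\bm y_A+\bm y_B)}{(w')^{2-J}(w'-w)}
+\int_{{\cal C}_\phi}\frac{dw'\,\bm y_C}{(w')^{2-J}(w'-w)}\bigg)\bigg]
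\tp\bm\Omega'(w)\ ,
\en
where $\bm P$ is a polynomial of degree $2-J$. The last integral occurs for
$\bm X_S$, with $\phi=\eta$, and for $\bm x^J$, with $\phi=K$. Together with
eqs.~\eqref{hats}, \eqref{Z}, \eqref{yAB}, \eqref{anomal} and \eqref{yC}, this
is the closed system. Its solutions satisfy the unitarity
relations~\eqref{unit}, by the Plemelj formula, and they are crossing symmetric.

The one-loop amplitudes for $m_u\ne m_d$ are determined by the generating
functional of ref.~\cite{GLgen}; see refs.~\cite{GLeta,piK} for explicit cases.
We write them in the form~\eqref{rep}, distributing the polynomials so that the
isospin limit agrees with $\bar F$ through $O(p^4)$. Their first-order part
defines $X^{\rm NLO}$. For each $k$, expand the difference $X-X^{\rm NLO}$ at
$w=0$,
\be
U\to c_0+c_1w+c_2w^2\ ,\qquad V^0\to a_0+a_1w+a_2w^2\ ,\qquad V^1\to b_0+b_1w\ ,
\en
with $c_2$ omitted if $j=1$ and $b_0=0$ if $\Delta\ne0$. As in ref.~\cite{AM1},
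we require the corresponding polynomial amplitude to vanish. Insert
$t,u=(\Sigma-s\pm\nu)/2$ in~\eqref{Ak}. For $j=0$, the coefficients of $\nu^2$,
$s^2$, $s$ and $1$ give
\be\label{m0}
\begin{array}{ll}
b_1+a_2=0\ ,\qquad & c_1-a_1+3b_0-3\Sigma a_2=0\ ,\\[3pt]
c_2+2a_2=0\ , & c_0+2a_0+\Sigma(a_1-b_0)+(\Sigma^2-2\Delta)a_2=0\ ,
\end{array}
\en
where the first equation was used to simplify the others. For $j=1$, the
coefficients of $s\nu$ and $\nu$ give
\be\label{m1}
c_1-a_2+b_1=0\ ,\qquad c_0+a_1+b_0+\Sigma a_2=0\ .
\en
For $k=1$, eqs.~\eqref{m0} are the four conditions of ref.~\cite{AM1}. For $k=2$
they reduce to $c_2=0$ and $3c_0+\Sigma c_1=0$. The total is
$6\times4+2+2\times2=30$ conditions.

We keep as many parameters in the polynomials $\bm P$, and specify them in the
basis of table~\ref{tab:cr}. For $k\ne2$ we keep all the coefficients of $U_k$
and, if $j=0$, the linear term of $V_k^1$. For $k=2$ we keep the constant and
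quadratic terms of $E$. The other coefficients are set to zero, which extends
the four-parameter choice of ref.~\cite{AL}. In the absence of rescattering,
each condition fixes exactly one parameter.

\subsection{Fredholm property}
We now show that the system is an ordinary Fredholm problem. We assume that the
input $T$-matrices are H\"older continuous, analytic near $v_p$ and along
${\cal C}_\phi$ (apart from their threshold), and guided to zero above some
energy. The $\bm\Omega$ are taken invertible and H\"older continuous up to their
cut, which we move to $\Gamma$. All contours then have finite length. We take as
unknowns $y=(\bm y_A,\bm y_C)\in L^2$ and the 30 parameters.

Substitute~\eqref{main} in~\eqref{hats} and~\eqref{anomal}. Where the angular
segment stays away from the cuts, the kernel acting on $y$ is bounded, by
eq.~\eqref{parts}. In the remaining cases it is a finite sum of terms
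\be\label{kernel}
\frac{r^J(w)}{\kappa^{2J+1}(w)}\int_{\gamma(w)}\frac{g(w,v)\,dv}{w'-v}
\en
times bounded factors, with $g$ uniformly H\"older continuous in $v$. The path
$\gamma(w)$ can be chosen polygonal, with a bounded number of sides, and
touching $\Gamma$ at most at its ends. For eq.~\eqref{anomal} it joins the two
sides of $\Gamma$ at $\tau$, going around $4m_\pi^2$. For $\pi\pi\to\eta\pi$
with $w$ on the semicircle, the end points are real-analytic functions of
$\sqrt{v_p-w}$ with non-zero slopes of opposite sign. They therefore stay in the
upper and lower half-planes respectively.

The prefactor in~\eqref{kernel} is bounded. Indeed $v_p$ is avoided, $w_2$ lies
in the regular region, and at $w_1$ the numerator and denominator vanish at the
same rate. On each side of the polygon, subtract from $g$ its value at the point
nearest to $w'$. The difference gives a bounded integral by H\"older continuity,
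and the constant gives a logarithm. The kernel is thus bounded by
\be
C\Big(1+\sum_i\big|\log|w'-v_i(w)|\big|\Big)\ ,
\en
where the $v_i$ are the vertices of $\gamma(w)$. This is square integrable in
$w'$, uniformly in $w$, so the operator is Hilbert-Schmidt.

The driving terms are bounded, because no path approaches the kaon thresholds at
which $\bm y_B$ is singular. The parameters and the matching conditions add only
operators of finite rank. The Fredholm alternative therefore applies: the
matched system has exactly one solution, unless its homogeneous version has a
non-zero one.

\section{Chiral expansion and comparison with earlier equations}\label{sec:chiral}
\subsection{One and two loops}
We use the power counting of refs.~\cite{SSF,ZN}, in which the high-energy parts
of dispersive integrals are expanded in polynomials. We assume that the input
agrees with the chiral expansion through $O(p^4)$.

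Consider the difference between a matched solution and the chiral amplitudes.
Since $T=O(p^2)$, eq.~\eqref{unit} determines its discontinuity at order
$p^{n+2}$ from its partial waves through order $p^n$. At order $p^2$ the
difference is a polynomial, and the matching conditions set it to zero. It then
has no discontinuity at order $p^4$. It is thus a polynomial of degree two,
which again vanishes by eqs.~\eqref{m0} and~\eqref{m1}. All nine amplitudes,
with their left-hand cuts, are therefore correct at one loop. A further use
of~\eqref{unit} gives the complete discontinuities of the $M_I$ at order $p^6$,
so that
\be\label{twoloop}
{\cal T}^{KT}_{\eta\to3\pi}-{\cal T}^{ChPT}_{\eta\to3\pi}
=\hbox{polynomial of order }p^6+O(p^8)\ .
\en

The first step provides a check. Let
$\epsilon=\frac{\sqrt3}4(m_d-m_u)/(m_s-m_{ud})$, so that
$\delta=-\frac{\sqrt3}2\epsilon\Delta_{\eta\pi}$ at leading order, and let
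$h_a(w)=3w-4m_a^2$. We place the tree amplitudes in the $s$-channel functions.
In units of $1/F_\pi^2$,
\be
B^+=\frac s4\ ,\quad B^-=\frac{u-t}4\ ,\quad B^{\pi\eta}=\frac{h_K(s)}{4\sqrt3}\ ,
\quad B^\eta=\frac{9s-8m_K^2}{12}\ ,\quad B^K=2m_K^2-s\ .
\en
In units of $\epsilon/F_\pi^2$, the $O(p^2)$ Lagrangian then gives
\be
\begin{array}{lll}
A_1=-h_\pi(s)/3\ ,&A_2=\Delta_{\eta\pi}\ ,&A_3=h_K(s)/(6\sqrt3)\ ,\\[3pt]
A_4=h_K(s)/(4\sqrt3)\ ,&A_5=0\ ,&A_6=h_\pi(s)/6\ ,\\[3pt]
A_7=(u-t)/4\ ,&A_8=(20m_K^2-8m_\pi^2-9s)/(6\sqrt3)\ ,&
A_9=-\sqrt3\,\Delta_{\eta\pi}\ .
\end{array}
\en
We also need, for elastic $\pi\pi$ scattering with $I=0,1,2$, the values
$F_\pi^2\,nT=w-m_\pi^2/2$, $1/2$, $m_\pi^2-w/2$, and
$F_\pi^2T=m_\pi^2/3$ for $\eta\pi\to\eta\pi$ and $\pi\pi\to\eta\eta$. With
$r=r^0$, eq.~\eqref{unit} yields, in units of $\epsilon/F_\pi^4$,
\be\label{oneloop}
\begin{split}
\disc M_0={}&\frac{h_K-3h_\pi}9\Big[\frac{2w-m_\pi^2}2\,r_{\pi\pi}
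+\frac{m_\pi^2}3\,r_{\eta\pi}\Big]+\frac{m_\pi^2\Delta_{\eta\pi}}6\,r_{\eta\eta}\\
&+\Big[\frac{w\,h_\pi}{12}+\frac{h_K^2}{36}
+\frac{\Delta_{\eta\pi}\,w\,h_K}{8(w-4m_K^2)}\Big]r_{KK}\ ,\\
\disc M_1={}&-\frac{w-4m_\pi^2}{12}\,r_{\pi\pi}-\frac{w-4m_K^2}{24}\,r_{KK}\ ,\\
\disc M_2={}&\frac{h_K}6\Big[\frac{2m_\pi^2-w}2\,r_{\pi\pi}
+\frac{m_\pi^2}3\,r_{\eta\pi}+\frac{h_K}4\,r_{KK}\Big]\ .
\end{split}
\en
These are the discontinuities of the amplitude of Gasser and
Leutwyler~\cite{GLeta}.

In the same units, for $4m_\pi^2<w<v_*$, we find
$\disc N_0=w(h_K-3h_\pi)r_{\pi\pi}/24$ and
$\disc E=m_\pi^2(h_K-3h_\pi)r_{\pi\pi}/18$. Both have a fixed sign, so $\bm y_A$
jumps by a non-zero amount at the $\pi\phi$ threshold. Without the integral over
${\cal C}_\phi$, which joins on to it continuously, the amplitudes would diverge
logarithmically there. The anomalous terms cannot be omitted.

\subsection{Left-hand cuts of the $K\Kbar$ amplitudes}
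The equations of refs.~\cite{AM1,AM2} follow from~\eqref{main}, up to the choice
of polynomials, by three truncations. One drops the $\eta\eta$ channel, keeps
only elastic $\pi\pi$ scattering for $J=1$, and sets
$\hat G_0=\hat G_2=\hat N_0=\hat H_0=0$. The first two remove terms of
eq.~\eqref{oneloop}. The third loses a two-loop term, as we now show.

At $t_1=(m_K+m_\pi)^2$ the tree-level $\pi K$ $S$-waves are
$T_{11}=2m_\pi m_K/(3F_\pi^2)$ and $T_{33}=-m_\pi m_K/(6F_\pi^2)$. Near this
point the term $\bm T\dot{\bm\rho}\bm T$ dominates eq.~\eqref{unit}. In units of
$m_\pi^2m_K^2\,\dot r_{\pi K}/F_\pi^4$,
\be
\disc(x^0_{11},x^0_{13},x^0_{33})\simeq\big(-\tfrac49,-\tfrac49,\tfrac1{18}\big)\ ,
\qquad \disc(V^0_3,V^0_4)\simeq\big(-\tfrac23,-1\big)\ .
\en
For small negative $s$, the angular integral in $\hat G_2=\hat U_4$ has
$\kappa\simeq4m_\pi m_K$ and reaches $t_+\simeq t_1-s\,t_1/(4m_\pi m_K)$. Its
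imaginary part at $s+i0$ is $-(2/\kappa)\int_{t_1}^{t_+}\disc{\cal V}_4\,dt$.
Since $\int_{t_1}^{t_+}\dot r_{\pi K}\,dt\simeq-\delta\sqrt{-s}/(16\pi m_K)$, we
obtain at one loop
\be\label{lhc}
\mathrm{Im}\,\hat G_2(s+i0)\simeq-\frac{m_\pi\,\delta}{32\pi F_\pi^4}\,\sqrt{-s}\ ,
\qquad s\to0^-\ .
\en
The kaon mass difference thus makes this cut open as $(-s)^{1/2}$, instead of
the $(-s)^{3/2}$ of an isospin conserving $S$-wave.

By eq.~\eqref{unit}, $\disc M_2$ contains the term
$h_K\,r_{KK}\,\hat G_2/(2\sqrt3F_\pi^2)$ at order $p^6$. Equation~\eqref{lhc}
shows that $\hat G_2$ is not a polynomial. No choice of subtraction constants in
$G_2$ can replace it, so eq.~\eqref{twoloop} requires the strange channels.

\section{Conclusions}
The coupled-channel KT equations for $\eta\to3\pi$ can be closed without giving
up crossing or the $K^+-K^0$ mass difference. The result is the
system~\eqref{main}, in which the left-hand cuts of the $K\Kbar$ amplitudes are
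generated by $\pi K$, $\eta K$ and kaon-kaon rescattering. Closing it requires
two new ingredients, the sources~\eqref{Z} and the anomalous
terms~\eqref{anomal}. All nine amplitudes can then be matched at NLO, and the
$\eta\to3\pi$ amplitude is correct at two loops up to a polynomial.

We have not solved the equations numerically, and we give no new values for $Q$
or for the Dalitz plot parameters. That would require the NLO polynomials of the
kaon and $\eta\eta$ amplitudes, which we have not tabulated, and models for the
poorly known $\eta\eta$, $\eta K$ and $KK$ input. For a given input, one must
also check that the homogeneous system has no non-zero solution.

\begin{thebibliography}{99}
\bibitem{exp} A.~Anastasi et al. (KLOE-2), JHEP \textbf{1605}, 019 (2016);
S.~Prakhov et al. (A2), Phys. Rev. \textbf{C97}, 065203 (2018);
M.~Ablikim et al. (BESIII), Phys. Rev. \textbf{D107}, 092007 (2023)
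\bibitem{GLeta} J.~Gasser, H.~Leutwyler, Nucl. Phys. \textbf{B250}, 539 (1985)
\bibitem{BG} J.~Bijnens, K.~Ghorbani, JHEP \textbf{0711}, 030 (2007),
\texttt{0709.0230}
\bibitem{KT} N.~Khuri, S.~Treiman, Phys. Rev. \textbf{119}, 1115 (1960)
\bibitem{KWW} J.~Kambor, C.~Wiesendanger, D.~Wyler, Nucl. Phys. \textbf{B465},
215 (1996), \texttt{hep-ph/9509374}
\bibitem{AL} A.~Anisovich, H.~Leutwyler, Phys. Lett. \textbf{B375}, 335 (1996),
\texttt{hep-ph/9601237}
\bibitem{CLLP} G.~Colangelo, S.~Lanz, H.~Leutwyler, E.~Passemar, Eur. Phys. J.
\textbf{C78}, 947 (2018), \texttt{1807.11937}
\bibitem{AM1} M.~Albaladejo, B.~Moussallam, \emph{$a_0-f_0$ mixing in the
Khuri-Treiman equations for $\eta\to3\pi$} (2015), \texttt{1510.06626}
\bibitem{AM2} M.~Albaladejo, B.~Moussallam, Eur. Phys. J. \textbf{C77}, 508
(2017), \texttt{1702.04931}
\bibitem{Oller} J.A.~Oller, Prog. Part. Nucl. Phys. \textbf{110}, 103728 (2020),
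\texttt{1909.00370}
\bibitem{Achasov} N.~Achasov, S.~Devyanin, G.~Shestakov, Phys. Lett.
\textbf{B88}, 367 (1979)
\bibitem{Mandelstam} S.~Mandelstam, Phys. Rev. Lett. \textbf{4}, 84 (1960)
\bibitem{BK} J.B.~Bronzan, C.~Kacser, Phys. Rev. \textbf{132}, 2703 (1963)
\bibitem{SSF} J.~Stern, H.~Sazdjian, N.H.~Fuchs, Phys. Rev. \textbf{D47}, 3814
(1993)
\bibitem{ZN} M.~Zdr\'ahal, J.~Novotn\'y, Phys. Rev. \textbf{D78}, 116016 (2008),
\texttt{0806.4529}
\bibitem{pipiIB} S.~Descotes-Genon, M.~Knecht (2012), \texttt{1202.5886};
G.~Colangelo, M.~Cottini, J.~Ruiz de Elvira (2025), \texttt{2511.08680}
\bibitem{AP} I.J.R.~Aitchison, R.~Pasquier, Phys. Rev. \textbf{152}, 1274 (1966)
\bibitem{GR} J.~Gasser, A.~Rusetsky, Eur. Phys. J. \textbf{C78}, 906 (2018),
\texttt{1809.06399}
\bibitem{anom} M.~Hoferichter, G.~Colangelo, M.~Procura, P.~Stoffer (2013),
\texttt{1309.6877}; M.F.M.~Lutz, C.L.~Korpa (2018), \texttt{1808.08695}
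\bibitem{KKNZ} K.~Kampf, M.~Knecht, J.~Novotn\'y, M.~Zdr\'ahal, Phys. Rev.
\textbf{D101}, 074043 (2020), \texttt{1911.11762}
\bibitem{GLgen} J.~Gasser, H.~Leutwyler, Nucl. Phys. \textbf{B250}, 465 (1985)
\bibitem{piK} A.~Nehme, P.~Talavera (2001), \texttt{hep-ph/0107299};
A.~Nehme (2001), \texttt{hep-ph/0111212};
B.~Kubis, U.-G.~Mei{\ss}ner, Nucl. Phys. \textbf{A699}, 709 (2002)
\end{thebibliography}
\end{document}
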